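\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cG}{{\cal G}(n,d,k)}
\newcommand{\cR}{{\cal R}(n,d,k)}

\begin{document}

\title{The Structure of $k$-Edge-Connected Graphs\\ with Minimum Algebraic Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abdi and Ghorbani proved that a connected quartic graph with minimum spectral gap is, apart from its ends, a chain of copies of one block. We extend this chain structure to $k$-edge-connected graphs with minimum degree at least $d$, without assuming regularity. The result holds for all $k\le\max\{d/2,\,d-C\}$, where $C$ is an absolute constant, and the repeated piece changes its form at $k=d/2$. The minimum algebraic connectivity at order $n$ is $c\pi^2/n^2+O(n^{-4})$, where $c=k(d-k)$ for $k\le d/2$ and $c=(k(d+2)-d)/2$ for $k>d/2$. In the first range the same holds for $d$-regular graphs, subject to a parity condition. For all $d/2\le k\le d$, we determine the leading constant up to a factor $1+O(1/d)$, with and without regularity.
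\vspace{4mm}

\noindent {\bf AMS Mathematics Subject Classification:} 05C50, 05C35, 05C40
\end{abstract}

\section{Introduction}

Graphs in this paper are simple. The {\em algebraic connectivity} $\mu(G)$ of a graph $G$ is the second smallest eigenvalue of its Laplacian matrix. For a $d$-regular graph it equals the spectral gap of the adjacency matrix, and $d/\mu(G)$ is the relaxation time of the random walk. A graph is {\em minimal} in a class if no member of the class has smaller algebraic connectivity.

Following a conjecture of Babai and work of Guiduli \cite{Gui}, the minimal connected cubic graphs were determined by Brand, Guiduli, and Imrich \cite{BGI}. A conjecture of Aldous and Fill \cite{AF} on the largest relaxation time of a regular graph led to the quartic case. Building on \cite{AGI}, Abdi and Ghorbani \cite{AG} proved that every middle block of a minimal quartic graph is $K_1+K_2+K_2+K_1$, where $+$ joins consecutive cliques completely. They left five candidates for the end blocks, and deduced that the minimum spectral gap is $(1+o(1))4\pi^2/n^2$. Zhu \cite{Zhu} has since identified the end blocks. The Aldous--Fill conjecture has also been proved, along with the following result.

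\begin{theorem}[Abdi and Ghorbani \cite{AG1,AG2}; Zhu \cite{Zhu}]\label{thm:old}
Fix $d\ge3$, and let $G$ be a connected graph of large order $n$.
\begin{itemize}
\item[\rm(i)] Let $G$ be minimal among those with minimum degree at least $d$, or among the $d$-regular ones with $d$ odd. Apart from boundedly many vertices at its ends, $G$ is a string of copies of $K_{d+1}-e$ joined by bridges, and $\mu(G)=(d-1+o(1))\pi^2/n^2$.
\item[\rm(ii)] If $G$ is minimal among the $d$-regular ones with $d$ even, then the string consists instead of blocks $K_1+K_2+K_{d-2}+K_1$, and $\mu(G)=(2(d-2)+o(1))\pi^2/n^2$.
\end{itemize}
\end{theorem}

The two cases differ because connected regular graphs of even degree are $2$-edge-connected. This suggests prescribing the edge-connectivity itself. For $d\ge3$ and $1\le k\le d$, let $\cG$ be the class of $k$-edge-connected graphs of order $n$ with minimum degree at least $d$. For even $nd$, let $\cR$ consist of its $d$-regular members. Fiedler \cite{Fie} proved that $\mu(G)\ge2k(1-\cos\frac\pi n)$ for $k$-edge-connected $G$, a bound that is sharp if multiple edges are allowed; see \cite{BKKM}. For fixed $k$ and regular graphs with $d\to\infty$, Zhu \cite{Zhu} obtained $\mu(G)\ge(8k-o(1))d/n^2$, which is attained only when $n\sim2d$. We keep $d$ fixed and determine the structure of the minimal graphs.

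\begin{definition}\rm
Put $m=\max\{k,d-k\}$. Add to $K_d$ two {\em terminals}, joining the first to the first $k$ vertices of $K_d$ and the second to the last $m$ vertices. A {\em link} is this graph, possibly with a matching deleted among the common neighbors of the terminals. A {\em chain} is formed from a sequence of links by identifying the second terminal of each with the first terminal of the next. Each of the two remaining terminals is identified with a vertex of a new connected graph, called an {\em end}. We also put
$$c=c(d,k)=\begin{cases}k(d-k)&\text{if }k\le d/2,\\ \frac12\big(k(d+2)-d\big)&\text{if }k>d/2.\end{cases}$$
\end{definition}

For $k\le d/2$ the only link is $K_1+K_k+K_{d-k}+K_1$.

Our main result (Theorem~\ref{thm:main}) is that every large minimal graph in $\cG$ is a chain with ends of bounded order, whenever $k\le\max\{d/2,\,d-C\}$ for an absolute constant $C$. For $k\le d/2$ the same is true in $\cR$, where for even $d$ we take $k$ even because all edge cuts are then even. The middle structure found in \cite{AG} is the regular case $(d,k)=(4,2)$. Theorem~\ref{thm:old} covers $k=1$, and $k=2$ for regular graphs of even degree.

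It follows that the minimum is $c\pi^2/n^2+O(n^{-4})$, and for $k\le d/2$ we also find the next term (Corollary~\ref{cor}). Beyond $k=d/2$ the two classes behave differently. For all $d/2\le k\le d$, their leading constants are $kd/2+O(d)$ and $d^2/2-(d-k)^2+O(d)$, respectively (Theorem~\ref{thm:upper}). Taking $d=k$ shows that, for large simple graphs, the optimal replacement for the factor $k$ in Fiedler's bound is $k^2/2+O(k)$. We do not determine the ends of the minimal graphs. The exact constant also remains open in $\cG$ for $k>\max\{d/2,d-C\}$, and in $\cR$ for $k>d/2$.

As in \cite{AG0,AG1,AG2,Zhu}, we order the vertices by a Fiedler vector and consider the cuts of this ordering. The lower bounds in \cite{AG1,AG2,Zhu} come from estimates summed along the whole ordering. Here we examine a single cut, at which a sine curve touches the partial sums of the Fiedler vector. Maximizing such a ratio is a classical device going back to Barta \cite{Bar}.

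In Section~\ref{sec:chains} we compute the algebraic connectivity of chains. In Section~\ref{sec:structure} we show that the minimal graphs are chains.

\section{Algebraic connectivity of chains}\label{sec:chains}

Throughout, $D=d+1$ and $h=d/2$. Implied constants may depend on $d$ unless they are declared absolute. Every nonconstant vector $x$ with mean $\bar x$ satisfies
\begin{equation}\label{eq:ray}
\mu(G)\le\frac{\sum_{uv\in E(G)}(x_u-x_v)^2}{\sum_v(x_v-\bar x)^2}.
\end{equation}
A {\em Fiedler vector} is an eigenvector for $\mu=\mu(G)$. It has sum zero and satisfies the {\em eigen-equation} $\sum_{v\sim u}(x_v-x_u)=-\mu x_u$ at each vertex $u$. Summing over a vertex set $S$ gives
\begin{equation}\label{eq:flux}
\sum_{u\in S,\ v\notin S,\ u\sim v}(x_v-x_u)=-\mu\sum_{u\in S}x_u.
\end{equation}
We call the left side the {\em flux} through the cut defined by $S$.

\begin{lemma}\label{lem:exist}
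For large $n$, the class $\cG$ contains a chain whose ends have order at most $3D$. So does $\cR$, provided that
\begin{equation}\label{eq:R}
k\le h,\quad\text{and $k$ is even if $d$ is even.}
\end{equation}
\end{lemma}
\begin{proof}
We use links with no deleted edges. They are $k$-edge-connected: for $k<d$ they arise by adding vertices of degree at least $k$ to the $k$-edge-connected graph $K_d$, and for $k=d$ they are $K_{d+2}-e$. So it suffices to find $k$-edge-connected ends. For $\cG$, take cliques of suitable orders between $D$ and $2D$.

For $\cR$ and each $a\in\{k,d-k\}$, we need an end with one vertex of degree $a$ and all others of degree $d$. If $a$ is even, take a $d$-regular $d$-edge-connected graph of order $N$, which exists whenever $N>d$ and $Nd$ is even \cite{Har}. Delete $a/2$ disjoint edges and join their endpoints to a new vertex. If $a$ is odd, then $d$ is odd and $d-a$ is even. In this case delete $d-a$ edges at one vertex of $K_{d,d}$ and join their other endpoints in pairs. Both constructions delete at most $d-k$ edges and give $k$-edge-connected graphs. At least one end is of the first kind, and varying $N$ between $D$ and $2D$ yields all large $n$ with $nd$ even.
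\end{proof}

\begin{lemma}\label{lem:rec}
There is a rational function $f(\mu)=D^2\mu/c+O(\mu^2)$ with the following property for small $\mu>0$. If the eigen-equation holds along a string of links, then the values at consecutive terminals satisfy
\begin{equation}\label{eq:rec}
y_{j-1}+y_{j+1}=(2-f(\mu))\,y_j.
\end{equation}
The fluxes just after consecutive terminals satisfy the same recurrence, and so do the fluxes just before them. If $k\le h$, then $f(\mu)=\mu(D-\mu)^2/c$.
\end{lemma}
\begin{proof}
Let $P$, $Q$, and $Z$ be the sets of inner vertices of a link adjacent to the first terminal only, to the second only, and to both. For small $\mu$, the terminal values $y,y'$ determine the inner values uniquely. The solution is constant on each of $P,Q,Z$, so a deleted matching has no effect. By symmetry of the Laplacian, the sums of the differences $x_v-y$ and $x_v-y'$ over the neighbors $v$ of the respective terminals have the form
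$$\beta y'-\alpha y\qquad\text{and}\qquad\beta y-\alpha'y',$$
with $\alpha,\alpha',\beta$ rational in $\mu$. The eigen-equation at a shared terminal is therefore \eqref{eq:rec} with $f=(2\beta-\alpha-\alpha'+\mu)/\beta$. The fluxes are fixed linear combinations of $y_j,y_{j+1}$, so they satisfy \eqref{eq:rec} too.

Taking $y=y'=1$ and applying \eqref{eq:flux} to the inner vertices gives $2\beta-\alpha-\alpha'=d\mu+O(\mu^2)$. Next take $\mu=0$, $y=0$, and $y'=D$. If $k\le h$, the values on $P,Q$ are $m,m+1$. If $k>h$, the values on $P,Z,Q$ are $h,h+\frac12,h+1$. The flux is $c$ in both cases, so $\beta(0)=c/D$. This gives the expansion of $f$.

Finally, let $k\le h$ and $\zeta+\zeta^{-1}=2-f(\mu)$. The solution $y_j=\zeta^j$ shows that $D-\mu$ is an eigenvalue of
$$\begin{pmatrix}1&k&m/\zeta\\1&k&m\\ \zeta&k&m\end{pmatrix}.$$
The characteristic polynomial of this matrix is $\lambda^3-D\lambda^2+cf(\mu)$, which proves the last assertion.
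\end{proof}

For small $\mu>0$, define $\omega(\mu)\in(0,\pi/D)$ by $2\cos(D\omega)=2-f(\mu)$. This function is increasing, and $\mu=c\omega^2+O(\omega^4)$.

\begin{theorem}\label{thm:chain}
If $G$ is a chain of order $n$ with ends of bounded order, then $\omega(\mu(G))=\pi/n+O(n^{-4})$. In particular, $\mu(G)=c\pi^2/n^2+O(n^{-4})$.
\end{theorem}
\begin{proof}
Let $u_0,\ldots,u_q$ be the terminals. Give $u_j$ the value $\cos(\pi j/q)$, and extend harmonically to the links and constantly to the ends. A link with terminal values $y,y'$ contributes $\frac cD(y-y')^2$ to the numerator of \eqref{eq:ray}, and the denominator is $(1+o(1))n/2$. Thus $\mu=\mu(G)\le(c+o(1))\pi^2/n^2$, and $\omega=\omega(\mu)$ satisfies $0<\omega n\le\pi+o(1)$.

Let $x$ be a Fiedler vector. The first end and the first $j$ links have $n_j=n_0+jD$ vertices. Denote the sum of $x$ over them by $-F(n_j)$. By \eqref{eq:flux} and Lemma~\ref{lem:rec}, there are $A,\varphi$ with $F(n_j)=A\sin(\omega n_j+\varphi)$ for $0\le j<q$.

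On the first end and the first link, the eigen-equations at the vertices other than $u_1$ form a system of bounded size that is nonsingular at $\mu=0$. Hence $x=(1+O(\mu))x_{u_1}$ there. Here $x_{u_1}\ne0$, since otherwise \eqref{eq:rec} would force $x=0$. Therefore
$$\cos D\omega+\cot(\omega n_0+\varphi)\sin D\omega=\frac{F(n_1)}{F(n_0)}=1+\frac D{n_0}+O(\omega^2),$$
which gives $\varphi\equiv O(\omega^3)\pmod\pi$. The same argument at the other end gives $\omega n+\varphi\equiv O(\omega^3)\pmod\pi$. Since $\omega n=O(\omega^3)$ is impossible, $\omega n=\pi+O(n^{-3})$.
\end{proof}

For $k>h$ chains are not regular, and we need a different construction.

\begin{lemma}\label{lem:reg}
Let $d$ be large and $h\le k\le d$. For large $n$, some $G\in\cR$ has $n^2\mu(G)/\pi^2\le d^2/2-(d-k)^2+O(d)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
If $d$ is even, we may increase $k$ by at most one to make it even. Write $k=b_1+b_2+b_3$ with $b_1=\lfloor h\rfloor$, $b_2=\min\{b_1,k-b_1\}$, and $b_3\le1$. Take graphs $H_0,\ldots,H_q$, of which all but the first and last are the complement of the cycle $C_d$. Between $H_j$ and $H_{j+1}$ insert three vertices, the $r$th joined to the first $b_r$ vertices of $H_j$ and the last $d-b_r$ vertices of $H_{j+1}$.

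For $H_0$ and $H_q$, choose orders between $D$ and $1.6d$, and distribute these edges cyclically instead. The degrees still needed within either graph differ by at most one, so they are realizable whenever their sum is even. For even $d$ this is automatic, and for odd $d$ it prescribes opposite parities for the two orders. We thus obtain $d$-regular graphs of all large admissible orders.

Suppose a minimum edge cut has fewer than $k$ edges, so that neither side is a single vertex. If it splits some $H_j$, with smaller part of size $a\le0.8d$, then it has at least $a(d-2-a)$ edges. This forces $a=1$, and moving that vertex gives a smaller cut. So no $H_j$ is split. The $H_j$ are not all on one side, as the inserted vertices are independent. Hence the cut separates some $H_j$ from $H_{j+1}$ and has at least $b_1+b_2+b_3=k$ edges, a contradiction.

In \eqref{eq:ray}, use the value $\cos(\pi j/q)$ on $H_j$, and give each inserted vertex the mean value of its neighbors. This yields $n^2\mu(G)/\pi^2\le\frac{d+3}d\sum_rb_r(d-b_r)+o(1)$, as required.
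\end{proof}

\section{Structure of minimal graphs}\label{sec:structure}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. If $d\ge3$ and $1\le k\le\max\{d/2,\,d-C\}$, then there is $N=N(d)$ such that for $n\ge N$ every minimal graph in $\cG$ is a chain whose ends have order at most $N$. Under condition \eqref{eq:R}, the same holds in $\cR$.
\end{theorem}

Combining it with Theorem~\ref{thm:chain} and the formula for $f$ gives the minimum value.

\begin{corollary}\label{cor}
In each case of Theorem~\ref{thm:main}, the minimum algebraic connectivity is $c\pi^2/n^2+O(n^{-4})$. For $k\le d/2$ it is
$$\frac{c\pi^2}{n^2}+c\left(\frac{2c}{d+1}-\frac{(d+1)^2}{12}\right)\frac{\pi^4}{n^4}+O(n^{-5}),\qquad c=k(d-k).$$
\end{corollary}

For cubic and quartic graphs this agrees with the expansions in \cite{Zhu}. The next theorem covers all larger values of $k$.

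\begin{theorem}\label{thm:upper}
Let $d$ be large, let $d/2\le k\le d$, and let $n$ be large in terms of $d$. With absolute implied constants, the minimum algebraic connectivities in $\cG$ and $\cR$ are, respectively,
$$\left(\frac{kd}2+O(d)\right)\frac{\pi^2}{n^2}\qquad\text{and}\qquad\left(\frac{d^2}2-(d-k)^2+O(d)\right)\frac{\pi^2}{n^2}.$$
\end{theorem}

We first reduce both theorems to statements about harmonic functions on infinite graphs, and then treat the ranges $k\le h$ and $k>h$ in turn.

\subsection{Limits of Fiedler vectors}

In a graph whose vertices are consecutive integers, {\em cut $p$} is the set of edges $uv$ with $u\le p<v$. An edge $uv$ {\em passes over} $w$ if $u<w<v$. Given a vector $x$, the {\em length} of an edge $uv$ is $|x_u-x_v|$. We write $N[v]$ for the closed neighborhood of $v$.

\begin{definition}\label{def:profile}\rm
A {\em profile} is a graph $\Gamma$ on $\mathbb Z$, with minimum degree at least $d$ and every cut $p$ finite, together with a nondecreasing sequence $(x_p)_{p\in\mathbb Z}$ such that:
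\begin{itemize}
\item[(i)] each $x_v$ is the mean of $x$ over $N[v]$;
\item[(ii)] the numbers defined by $E_0=0$ and $E_p-E_{p-1}=x_p-p+\frac12$ are nonnegative;
\item[(iii)] at least $k$ edges leave any set that differs from $\{p:p\le0\}$ in finitely many vertices.
\end{itemize}
By (i), the total length $\Phi$ of the edges in cut $p$ does not depend on $p$. It is the {\em flux} of the profile.
\end{definition}

Reflecting a profile by $p\mapsto1-p$ and $x\mapsto-x$ gives a profile. If $E_j=0$, then so does subtracting $j$ from all positions and all values.

Consider a sequence of graphs $G\in\cG$ with $n\to\infty$ and $n^2\mu(G)/\pi^2\to\Phi<\infty$. Number the vertices so that a Fiedler vector satisfies $x_1\le\cdots\le x_n$, and put $F_p=-(x_1+\cdots+x_p)$. Then $F$ is concave, vanishes at $0$ and $n$, and is positive in between. By \eqref{eq:flux}, the flux through cut $p$ is $\mu F_p$. Choose positions $j=j(n)$ with $s:=\min\{j,n-j\}\to\infty$, and define
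\begin{equation}\label{eq:sigma}
\theta=\frac\pi n+\frac s{n^4},\quad \varphi=\frac s{n^3},\quad
\sigma_p=\begin{cases}\dfrac{\sin(\theta p+\varphi)}{\sin(\theta j+\varphi)}&(0\le p\le j),\\[3mm]
\dfrac{\sin(\theta(n-p)+\varphi)}{\sin(\theta(n-j)+\varphi)}&(j\le p\le n).\end{cases}
\end{equation}
All these sines are positive. Let $i=i(n)$ maximize $F_i/\sigma_i$.

\begin{lemma}\label{lem:limit}
Along a subsequence, there is a profile $\Gamma$ with flux $\Phi$ such that, for each fixed $p$ and all large $n$, cut $i+p$ of $G$ is the translate by $i$ of cut $p$ of $\Gamma$. In particular, if the graphs $G$ are $d$-regular, then so is $\Gamma$.
\end{lemma}
\begin{proof}
Suppose that $i$ is bounded along a subsequence. Since $x_{p+1}-x_p\le\mu F_p\le\mu p|x_1|$, we have $F_p=p|x_1|(1+O(n^{-2}))$ for $p\le i+1$. Thus
$$\frac{F_{i+1}}{F_i}=\frac{i+1}i+O(n^{-2}),\qquad\frac{\sigma_{i+1}}{\sigma_i}=\frac{i+1+\varphi/\theta}{i+\varphi/\theta}+O(n^{-2}).$$
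As $n^2\varphi/\theta\to\infty$, the first ratio is larger, contrary to the choice of $i$. By symmetry, $\min\{i,n-i\}\to\infty$. Consequently $\sigma_{i+p}/\sigma_i\to1$ for fixed $p$, and $F_{i+p}/F_i\to1$ by concavity.

For $p\ne j$ we have $2\sigma_p-\sigma_{p-1}-\sigma_{p+1}=(2-2\cos\theta)\sigma_p$. At $p=j$, where $\sigma_j=1$, the right side has the additional term
$$\frac{\sin\theta\,\sin(\theta n+2\varphi)}{\sin(\theta j+\varphi)\sin(\theta(n-j)+\varphi)}=O\Big(\frac1{sn^2}\Big).$$
Indeed, $\theta n+2\varphi=\pi+3s/n^3$, and both sines in the denominator are at least $s/n$. Put $\gamma=\pi^2F_i/n^2$ and $\tau=F_i(\sigma_{i-1}-\sigma_{i+1})/(2\sigma_i)$. For each fixed integer $L$ we obtain
$$F_{i+L}\le F_i\sigma_{i+L}/\sigma_i=F_i-\tau L-\gamma L^2/2+o(\gamma).$$
So the nondecreasing sequence $X_p=(x_{i+p}-\tau)/\gamma$ satisfies, for fixed $L\ge1$,
\begin{equation}\label{eq:X}
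X_1+\cdots+X_L\ge L^2/2-o(1),\qquad X_{1-L}+\cdots+X_0\le-L^2/2+o(1).
\end{equation}
Its flux through cut $i+p$ is $\mu F_{i+p}/\gamma\to\Phi$. This bounds $X_{p+1}-X_p$ and the $X$-lengths of the edges in that cut. Since $X_0<0<X_1$, each $X_p$ is bounded. By \eqref{eq:X}, both $X_L$ and $-X_{1-L}$ are at least $L/2-o(1)$. Hence the endpoints of the edges in cut $i+p$ stay within a bounded distance of $i$ in the ordering.

Pass to a diagonal subsequence on which each $X_p$ converges and each translated cut is eventually constant. In the limit all cuts have flux $\Phi$, which gives (i) of Definition~\ref{def:profile}. Condition (ii) follows from \eqref{eq:X}, and (iii) from the edge-connectivity of $G$.
\end{proof}

We now collect the inequalities that will be used at a cut of a profile. Suppose that $j$ and $\eta\ge0$ satisfy
\begin{equation}\label{eq:eta}
E_p\ge E_j-\eta|p-j|\quad\text{for all }p.
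\end{equation}
This always holds for $j=0$. Put $\xi_v=x_v-j+\eta$ for $v>j$, and $\xi_v=j-x_v+\eta$ for $v\le j$. By \eqref{eq:eta} and monotonicity,
\begin{equation}\label{eq:dom}
\text{the sum of $\xi$ over any $L$ vertices on one side is at least }L^2/2.
\end{equation}
Let $B$ be cut $j$ and let $\kappa=|B|$. For a vertex $v$, let $b_v$ be the number of edges of $B$ at $v$, and put $D_v=|N[v]|\ge D$. Let $Y_v$ and $A_v$ be the sums of $\xi$ over the vertices of $N[v]$ on the side of $v$ and on the opposite side, respectively. Then
\begin{equation}\label{eq:harm}
D_v\xi_v=Y_v-A_v+2\eta b_v,\qquad Y_v\ge(D_v-b_v)^2/2,\qquad A_v\ge b_v^2/2.
\end{equation}
Consequently,
\begin{equation}\label{eq:phi}
\phi_v:=b_v\xi_v+A_v\ge\frac{b_v}{D_v}Y_v+\frac{D_v-b_v}{D_v}A_v\ge\frac{b_v(D_v-b_v)}2.
\end{equation}
The sum of $\phi_v$ over either side equals $\sum_{uv\in B}(\xi_u+\xi_v)=\Phi+2\eta\kappa$. Finally, put $z_v=(D/2-\xi_v)_+$, where $a_+=\max\{a,0\}$. By \eqref{eq:harm},
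\begin{equation}\label{eq:z}
z_v\le b_v+A_v/D.
\end{equation}
In particular, $z_v=0$ if $b_v=0$.

An {\em infinite chain} is a graph on $\mathbb Z$ made of links on the intervals $[a+rD,a+(r+1)D]$, $r\in\mathbb Z$, for some $a$. The terminals are the endpoints of these intervals, and the first terminals are all on the left or all on the right.

\subsection{The case $k\le d/2$}

In this subsection $j=\eta=0$, so $\xi_v=|x_v|$.

\begin{lemma}\label{lem:small}
Suppose that $\kappa<d$, and let $\nu$ be the number of pairs of disjoint edges in $B$. Then
$$\Phi\ge\frac{\kappa(d-\kappa)}{1-2\nu/(\kappa D)}.$$
If $\Phi=\kappa(d-\kappa)$, then $B$ is a star, and each vertex $v$ of this star has $\xi_v=D/2-b_v$. Moreover, $v$ then has exactly $d-\kappa$ neighbors outside the star, and they have $\xi=D/2$.
\end{lemma}
\begin{proof}
If $b_v\ge1$, then at most $\kappa-b_v$ other vertices on the side of $v$ meet $B$. So $v$ has at least $d-\kappa$ neighbors that do not meet $B$. These lie on its side and have $z=0$. Let $\hat x$ be $x$ truncated to $[-D/2,D/2]$. Since every cut has flux $\Phi$,
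\begin{align}
D\Phi&=\sum_{uv\in E(\Gamma)}(x_u-x_v)(\hat x_u-\hat x_v)\ge\sum_{uv\in E(\Gamma)}(\hat x_u-\hat x_v)^2\notag\\
&\ge\sum_{uv\in B}(D-z_u-z_v)^2+(d-\kappa)\sum_vz_v^2.\label{eq:energy}
\end{align}
We have $\kappa D=\sum_{uv\in B}(D-z_u-z_v)+\sum_vb_vz_v$ and $\sum_vb_v^2=\kappa(\kappa+1)-2\nu$. The Cauchy--Schwarz inequality therefore gives
$$(\kappa D)^2\le D\Phi\left(\kappa+\frac{\sum_vb_v^2}{d-\kappa}\right)=D\Phi\,\frac{\kappa D-2\nu}{d-\kappa},$$
which is the stated bound.

If $\Phi=\kappa(d-\kappa)$, then $\nu=0$, so the bipartite graph $B$ is a star. Equality in Cauchy--Schwarz gives $D-z_u-z_v=\lambda$ on $B$ and $(d-\kappa)z_v=\lambda b_v$, for some $\lambda$. Since $b_u+b_v=\kappa+1$ on $B$, we get $z_v=b_v$. The last assertion follows from equality in both steps of \eqref{eq:energy}.
\end{proof}

\begin{lemma}\label{lem:large}
If $\kappa>h$, then $\Phi>h^2$.
\end{lemma}
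\begin{proof}
Let $a$ be the largest $b_v$ on the left side. By reflection, we may assume that some vertex on the right has $b_v\ge a$. Then at least $a$ vertices on the left meet $B$, and each has $2\phi_v\ge d$ by \eqref{eq:phi}. This settles the case $a>h$. If $D/3\le a\le h$, then
$$2\Phi\ge(a-1)d+a(D-a)\ge\frac{5d^2-2d+2}9>\frac{d^2}2,$$
since the second expression increases with $a$ in this range.

Now let $a<D/3$. By \eqref{eq:phi}, $2\Phi\ge\kappa(D-a)$, so we may assume $\kappa(D-a)\le hd$. This implies $a\ge2$, $\kappa<3d/4$, and $(\kappa-h)/h\le(a-1)/(D-a)$. Two vertices on opposite sides with $b_v\ge a$ give $\nu\ge(a-1)^2$. Hence
$$\frac{(\kappa-h)^2}{h^2}<\frac{9\nu}{4D^2}<\frac{2\nu}{\kappa D}.$$
As $\kappa(d-\kappa)=h^2-(\kappa-h)^2$, Lemma~\ref{lem:small} gives $\Phi>h^2$.
\end{proof}

\begin{theorem}\label{thm:low}
If $k\le h$, then every profile with $\Phi\le c$ is an infinite chain in which $0$ or $1$ is a terminal.
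\end{theorem}
\begin{proof}
Since $\kappa\ge k$, Lemmas~\ref{lem:small} and \ref{lem:large} show that $\kappa=k$ and that we are in the equality case of Lemma~\ref{lem:small}. Thus some $w>0$ has $b_w=0$ and $x_w=D/2$. By \eqref{eq:harm}, $D_w=D$ and $Y_w=D^2/2$, so $E_D=0$. Similarly $E_{-D}=0$. By translation, the equality case holds at every cut whose position is a multiple of $D$.

The interval $I=[1,D]$ consists of the vertices with $0<x_v<D$. So it contains the set $U$ of right endpoints of cut $0$, whose values are below $D/2$, and the set $W$ of left endpoints of cut $D$, whose values are above $D/2$. Every other vertex of $I$ has closed neighborhood $I$ and value $D/2$. By Lemma~\ref{lem:small}, there are exactly $d-k$ such vertices, and no edge joins $U$ to $W$.

Hence $|U|+|W|=k+1$. Both cuts are stars with $k$ edges, so one of $U,W$ consists of a center and the other of $k$ leaves. The degree condition makes these leaves a clique. The same holds in each interval $I+rD$, so the stars all point in the same direction and their centers are the terminals of an infinite chain. The center of cut $0$ is $0$ or $1$.
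\end{proof}

\subsection{The case $k>d/2$}

In this subsection $d$ is large, $\eta=10$, and all implied constants are absolute. Call a vertex {\em heavy} if $b_v\ge d/10$. Let $B'$ be the set of edges of $B$ with no heavy endpoint, and put $t=|B'|$.

\begin{lemma}\label{lem:coarse}
If $\Phi\le d^2$ and $j$ satisfies \eqref{eq:eta}, then $\kappa=O(d)$, $\sum_vz_v=O(d)$, and
\begin{equation}\label{eq:coarse}
\Phi\ge\sum_{v\ {\rm heavy}}b_v\max\{d-b_v,h\}+\sum_{uv\in B'}(d-b_u-b_v)-O(d).
\end{equation}
In particular,
\begin{equation}\label{eq:coarse2}
\Phi\ge\kappa h+0.3\,dt+\sum_{v\ {\rm heavy}}b_v(h-b_v)_+-O(d).
\end{equation}
\end{lemma}
\begin{proof}
Averaging \eqref{eq:phi} with $\phi_v\ge b_v^2/2$ gives $\phi_v\ge b_vD/4$. So $\kappa D/4\le\Phi+20\kappa$, and $\kappa=O(d)$. As $\sum_vA_v=\Phi+20\kappa$, inequality \eqref{eq:z} gives $\sum_vz_v=O(d)$. Hence $Y_v\ge(D_v-b_v)D/2-O(d)$.

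Put $R_v=\sum_{u:\,uv\in B}(\xi_u-D/2)_+$. Then $A_v\le b_vD/2+R_v$, and \eqref{eq:harm} yields $z_v\le b_v+R_v/D+O(1)$. In the identity
$$\Phi+20\kappa=\sum_vb_v\xi_v=\sum_v\big(b_v(D/2-z_v)+R_v\big),$$
every term of the last sum is nonnegative, and a term with $b_v\le h$ is at least $b_v(h-b_v-O(1))$. Therefore
$$\Phi\ge\sum_{uv\in B}\big((h-b_u)_++(h-b_v)_+\big)-O(d).$$
Since $\sum_{u:\,uv\in B}b_u\le\kappa$, the edges at a heavy vertex $v$ contribute at least $b_v\max\{d-b_v,h\}-\kappa$ to this sum. There are $O(1)$ heavy vertices, so only $O(1)$ edges are counted twice. This proves \eqref{eq:coarse}. Each edge of $B'$ contributes at least $0.8d$, which gives \eqref{eq:coarse2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The upper bounds follow from Lemma~\ref{lem:exist}, Theorem~\ref{thm:chain}, and Lemma~\ref{lem:reg}. By Lemma~\ref{lem:limit} with $j(n)=\lfloor n/2\rfloor$, it remains to bound from below the flux of a profile with $\Phi\le d^2$. Apply Lemma~\ref{lem:coarse} to cut $0$. Inequality \eqref{eq:coarse2} gives $\Phi\ge kh-O(d)$.

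Now let the profile be $d$-regular. To each heavy vertex $v$ assign the number $y=\min\{b_v,d-b_v\}$. Its term in \eqref{eq:coarse} is at least $y(d-y)$. If $t\le h$, assign to $B'$ the number $y=t$. Its sum in \eqref{eq:coarse} is at least $y(d-y)-O(d)$, because $b_u+b_v\le t+O(1)$ on $B'$. If $t>h$, split $t$ into real numbers $y\in[h/2,h]$, for which $\sum y(d-y)\le0.75\,dt<0.8\,dt$. Altogether,
$$\Phi\ge\sum y(d-y)-O(d),\qquad\text{with all }y\in[0,h].$$
Moving the vertices with $b_v>h$ to the opposite side gives a cut with at most $\sum y+O(1)$ edges. So $\sum y\ge k-O(1)$. For a given total, concavity shows that $\sum y(d-y)$ is least when all but one of the numbers $y$ are $0$ or $h$. Thus
$$\Phi\ge h^2+(k-h)(d-k+h)-O(d)=d^2/2-(d-k)^2-O(d).\qedhere$$
\end{proof}

For the rest of this subsection, assume that $h<k\le d-C$ and $\Phi\le c$. Here $C$ is a sufficiently large absolute constant, on which the implied constants do not depend. Note that $d>2C$ and
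\begin{equation}\label{eq:gap}
\Phi\le c=kh+k-h\le(k+1)h-C.
\end{equation}

\begin{lemma}\label{lem:center}
If $j$ satisfies \eqref{eq:eta}, then there is a vertex $u\in\{j,j+1\}$, called the {\em center} at $j$, such that:
\begin{itemize}
\item[\rm(i)] $x_u=j+O(1)$, and $|x_v-j|\ge h-O(1)$ for all $v\ne u$;
\item[\rm(ii)] only $O(1)$ edges pass over $u$, and $u$ has $k+O(1)$ neighbors on each side;
\item[\rm(iii)] if $E_{u-1}$ or $E_u$ is $O(1)$, then no edge passes over $u$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:coarse2} and \eqref{eq:gap}, we have $\kappa=k+O(1)$ and $t=O(1)$, and each heavy vertex has $b_v\ge h-O(1)$. Two heavy vertices would give $k\ge d-O(1)$. So there is exactly one, say $u$, and $b_v=O(1)$ for $v\ne u$. Using $\sum_{v\ne u}b_v\ge\kappa$ and $\sum_vz_v=O(d)$, we get
$$\Phi+20\kappa=\sum_vb_v\xi_v\ge b_u\xi_u+\kappa h+\sum_{v\ne u}b_v(\xi_v-D/2)_+-O(d).$$
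Thus $\xi_u=O(1)$, and $\xi_v=O(d)$ at every endpoint of $B$. For $v\ne u$ it follows that $A_v=O(d)$, so $z_v=O(1)$ by \eqref{eq:z}. This proves (i), and $u\in\{j,j+1\}$ by monotonicity.

The edges over $u$ are those of $B'$. Each of the cuts $u-1$ and $u$ has at least $k$ edges, all of length at least $h-O(1)$. By \eqref{eq:gap} it has $k+O(1)$ edges, which proves (ii).

In (iii), both $E_{u-1}$ and $E_u$ are $O(1)$, by (i). By reflection we may assume $x_u\le u-\frac12$. If $v>u$ has no neighbor smaller than $u$, then $x_v$ is at least the mean of $x_u,\ldots,x_{u+d}$. Hence
\begin{equation}\label{eq:mean}
x_v-x_u\ge\frac1D\sum_{p=u}^{u+d}(x_p-x_u)\ge h+\frac{E_{u+d}-E_u}D.
\end{equation}
So all but $O(1)$ edges of cut $u$ have length at least $h-O(1/d)$, and the others have length at least $h-O(1)$. An edge over $u$ would have length at least $2h-O(1)$. It would give $\Phi\ge(k+1)h-O(1)$, contrary to \eqref{eq:gap}.
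\end{proof}

\begin{theorem}\label{thm:high}
If $h<k\le d-C$, then every profile with $\Phi\le c$ is an infinite chain in which $0$ or $1$ is a terminal.
\end{theorem}
\begin{proof}
By reflection, assume that the center at $0$ is the vertex $0$. No edge passes over it, and $x_0\le-\frac12$ since $E_{-1}\ge0$. By \eqref{eq:mean},
\begin{equation}\label{eq:first}
x_v-x_0\ge h+E_d/D\quad\text{for all }v\ge1.
\end{equation}
Summing over cut $0$ gives $k(h+E_d/D)\le c$, so $E_d\le D/2$.

We first locate the next center. Let $j$ minimize $E_j+10|j-d|$. Then $j$ satisfies \eqref{eq:eta}, and $|j-d|\le D/20$. Let $u$ be the center at $j$. As we move from cut $j$ to cut $d$, passing $u$ changes $E$ by $O(1)$, and passing any other vertex increases $E$ by at least $d/3$, by Lemma~\ref{lem:center}\,(i). Hence $j=d+O(1)$. It follows that
$$u=d+O(1),\qquad x_u=d+O(1),\qquad x_v=h+O(1)\ \text{ for }0<v<u.$$
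At most $2k+O(1)$ edges leave the interval $[1,u-1]$. If $u\le d$, then each of its vertices has at least two neighbors outside it, which is impossible as $k\le d-C$. So $u\ge D$.

At least $2k-d-O(1)$ vertices $v\in[1,u-1]$ are adjacent to both $0$ and $u$. Such a vertex has $O(1)$ neighbors beyond $u$, so it is adjacent to all but $O(1)$ vertices of $[1,u-1]$. Therefore
$$0=\sum_{w\in N[v]}(x_w-x_v)\ge\sum_{w=0}^d(x_w-x_v)+(x_u-x_v)-O(1).$$
For these vertices, the bound \eqref{eq:first} thus improves by $\frac12-O(1/d)$. Summing over cut $0$ again gives $\Phi\ge c+kE_d/D-O(1)$, so $E_d=O(1)$. Now $E_D\ge0$ gives $x_D\ge d-O(1)$, which forces $u=D$. By Lemma~\ref{lem:center}\,(iii), no edge passes over $D$. Also, $0$ and $D$ are not adjacent, as otherwise \eqref{eq:first} would give $\Phi\ge(k+1)h-O(1)$.

The rest of the argument is exact. Let $0$ and $D$ have $r\ge k$ and $\ell\ge k$ neighbors in $[1,d]$, respectively. Each vertex of $[1,d]$ is adjacent to at least one of $0,D$. If it is adjacent to only one, then it is adjacent to all other vertices of $[1,d]$. The set $Z$ of common neighbors of $0$ and $D$ has $r+\ell-d>0$ vertices, and the edges missing in $[1,d]$ form a matching in $Z$. Subtracting the mean value equations at the two endpoints of a missing edge shows that their values are equal. So each $v\in Z$ satisfies
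$$x_v-x_0=\frac1{D+1}\sum_{p=0}^D(x_p-x_0)\ge h+\frac12+\frac{E_D}{D+1},$$
with equality only if $x_0=-\frac12$. Together with \eqref{eq:first}, this gives
$$\Phi\ge rh+\tfrac12(r+\ell-d)\ge c.$$
Equality must hold throughout, so $r=\ell=k$, $x_0=-\frac12$, and $E_d=E_D=0$. Thus $[0,D]$ induces a link. Since $E_D=0$ and $x_D=D-\frac12$, we may translate by $D$ and repeat the argument. Since $E_{-1}=0$, the reflected argument applies to the left of $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G$ be minimal in either class, with its vertices ordered by a Fiedler vector. By Lemma~\ref{lem:exist} and Theorem~\ref{thm:chain},
\begin{equation}\label{eq:omega}
\omega:=\omega(\mu(G))\le\pi/n+O(n^{-4}).
\end{equation}
Call a position $j$ {\em tame} if some infinite chain has the same cuts $p$ as $G$ for all $|p-j|\le3D$. We claim that $\min\{j,n-j\}$ is bounded, over all minimal graphs, for the positions $j$ that are not tame.

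Suppose not, and choose minimal graphs and such positions $j$ with $s=\min\{j,n-j\}\to\infty$. By \eqref{eq:omega} we may assume that $n^2\mu(G)/\pi^2\to\Phi\le c$. Define $\sigma$ by \eqref{eq:sigma}, and let $i$ maximize $F_i/\sigma_i$. By Theorems~\ref{thm:low} and \ref{thm:high}, the profile of Lemma~\ref{lem:limit} is an infinite chain with a terminal at $0$ or $1$. Hence Lemma~\ref{lem:rec} applies around cut $i$ of $G$ for large $n$, and gives
$$F_{i-D}+F_{i+D}=2\cos(D\omega)F_i.$$
Since $j$ is not tame, $|i-j|\to\infty$. So $\sigma$ is a single sine curve on $[i-D,i+D]$, and the choice of $i$ gives
$$F_{i-D}+F_{i+D}\le\frac{\sigma_{i-D}+\sigma_{i+D}}{\sigma_i}F_i=2\cos(D\theta)F_i.$$
Thus $\omega\ge\theta=\pi/n+s/n^4$. This contradicts \eqref{eq:omega} and proves the claim.

The descriptions of $G$ at consecutive tame positions overlap in several whole links. They therefore fit together into one string of links that contains all but boundedly many vertices, and no edge passes over its terminals. As $G$ is connected, the vertices up to the first terminal induce a connected graph, and so do the vertices from the last terminal on. Hence $G$ is a chain with ends of bounded order.\qed

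\end{document}
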